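\documentclass[12pt,sort&compress]{elsarticle}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Subspaces of $L_1$ of type $p$ that do not embed into $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Rosenthal and Maurey, a subspace of $L_1$ of type
  $p\in(1,2)$ embeds into $L_q$ for all $q<p$. We show that it need not
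  embed into $L_p$. The counterexample can be chosen to be a quotient of
  $L_p$, or a $p$-convex space with a symmetric basis.

  The quantitative problem is solved up to an iterated logarithm. The
  largest distortion needed to embed an $N$-dimensional subspace of $L_1$
  with bounded type $p$ constant into $L_p$ lies between constant
  multiples of $(\log N/\log\log N)^{1/p}$ and $(\log N)^{1/p}$. The
  examples are spanned by Poisson series with a scale-invariant intensity.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

A Banach space $X$ has (Rademacher) \emph{type} $p\in(1,2]$ if there is a
constant $T$ such that
\begin{equation}
  \label{eq:type}
  \E\Big\|\sum_j\eps_jx_j\Big\|\leq T\Big(\sum_j\|x_j\|^p\Big)^{1/p}
\end{equation}
for all finite families of vectors in $X$, where the $\eps_j$ are
independent symmetric signs. The space $L_p=L_p[0,1]$ has type $p$ and is
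isometric to a subspace of $L_1$, see \cite{bdk}. Hence every space that
embeds into $L_p$ is isomorphic to a subspace of $L_1$ of type $p$.
Rosenthal's theorem \cite{ros73}, in the form given to it by Maurey
\cite{mau74}, is nearly a converse: a subspace of $L_1$ of type $p$ embeds
into $L_q$ for every $q<p$. If $p=2$, then $q=p$ is also allowed, since the
subspace is Hilbertian by Kwapie\'n's theorem \cite{kwa72}. The endpoint
problem asks whether $q=p$ is allowed for $p\in(1,2)$, that is, whether type
$p$ characterises the subspaces of $L_p$ among those of $L_1$.

Several results reach the endpoint in a weaker sense. Bretagnolle and
Dacunha-Castelle \cite{bd69} embedded the $p$-convex and $2$-concave Orlicz
spaces into $L_p$, which gives a positive answer for Orlicz sequence
spaces. Guerre and Levy \cite{gl83} proved that an infinite-dimensional
subspace of $L_1$ contains $\ell_p$, where $p$ is the supremum of its
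types. By Pisier's factorisation theorem \cite{pis86}, a change of density
places every subspace of type $p$ in weak $L_p$. For subspaces of dimension
$N$, this yields an embedding into $L_p$ with distortion of order
$(\log N)^{1/p}$.

The closest earlier work is due to Kalton \cite{kal85}, who proved that $X$
embeds into $L_p$, $1\leq p<2$, if and only if $\ell_p(X)$ embeds into the
space $L_0$ of measurable functions. For $p=1$ this addresses Kwapie\'n's
question \cite{kwa70} on Banach subspaces of $L_0$, of which the endpoint
problem is the reflexive counterpart. Kalton's criterion does not decide
whether type $p$ of $X$ alone suffices. We are not aware of an earlier
answer, or of any unbounded lower estimate for the distortion.

In this paper we answer the endpoint problem in the negative for every
$p\in(1,2)$. The simplest counterexample is the space of arrays
$x=(x_{ik})_{i,k\geq1}$ with the norm
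\begin{equation}
  \label{eq:simple}
  \inf_{x=y+w}\bigg\{\Big(\sum_i\Big(\sum_k y_{ik}^2\Big)^{p/2}\Big)^{1/p}
  +\Big(\sum_{i,k}k^{2/p-1}w_{ik}^2\Big)^{1/2}\bigg\}\,.
\end{equation}
Its $k$th column behaves like $\ell_p$ on sums of at most $k$ terms and like
$\ell_2$ on much longer sums. Informally, a copy of this column in $L_p$
must be concentrated, at a typical point, on a proportion $1/k$ of the rows.
Columns with very different indices are then almost disjoint, which is
incompatible with the rows being Hilbertian.

Section~\ref{sec:type} fixes the notation and derives the known upper bounds
from Pisier's theorem. Section~\ref{sec:chains} associates a subspace of
$L_1$ of type $p$ with every decreasing sequence of $L_r$-seminorms, $r>p$.
The use of infinitely divisible laws for such embeddings goes back to
\cite{bdk,bd69}. Section~\ref{sec:obstruction} turns the above disjointness
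into an inequality. It is in the spirit of Dor's theorem \cite{dor75} on
disjoint supports of $\ell_p$-sequences in $L_p$. In
Section~\ref{sec:infinite} we treat the space \eqref{eq:simple} and show
that the answer remains negative for $p$-convex spaces with a symmetric
basis (Theorems~\ref{thr:quotient} and~\ref{thr:symmetric}).
Section~\ref{sec:growth} uses a tensor product construction to obtain the
lower bound $(\log N/\log\log N)^{1/p}$, so that the exponent $1/p$ of the
logarithm is optimal (Theorem~\ref{thr:growth}). The same spaces determine,
up to a logarithmic factor, the growth of the constant in the
Rosenthal--Maurey theorem as $q\uparrow p$.

\section{Type and change of density}
\label{sec:type}

All spaces are real. Throughout, $1<p<r\leq2$ and $\gamma=r/p>1$. We write
$A\lesssim B$ if $A\leq CB$ with a constant $C$ that depends only on $p$ and
$r$, and $A\asymp B$ if also $B\lesssim A$.

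The least constant in \eqref{eq:type} is denoted by $T_p(X)$. The
\emph{$L_q$-distortion} $c_q(X)$ is the infimum of all $D$ such that a linear
map $J:X\to L_q$ satisfies
\begin{equation}
  \label{eq:dist}
  \|x\|\leq\|Jx\|_q\leq D\|x\|\,,\qquad x\in X\,.
\end{equation}
The space $X$ \emph{embeds} into $L_q$ if $c_q(X)<\infty$. A separable
subspace of any $L_q(\mu)$ is isometric to a subspace of $L_q$, so the
underlying measure is immaterial. A Banach lattice is \emph{$p$-convex}
(with constant one) if
\[
  \Big\|\Big(\sum_j|x_j|^p\Big)^{1/p}\Big\|^p\leq\sum_j\|x_j\|^p
\]
for all finite families, see \cite{lt2}.

We quote the following case of \cite[Th.~1.1]{pis86}.

\begin{lemma}
  \label{lemma:pisier}
  Let $X\subset L_1$ be a subspace such that
  $\|\max_j|x_j|\|_1\leq T(\sum_j\|x_j\|_1^p)^{1/p}$ for all finite families
  in $X$. Then there is a probability density $h_0$ on $[0,1]$ such that
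  \[
    \int_E|x|\lesssim T\|x\|_1\Big(\int_E h_0\Big)^{1-1/p}
  \]
  for all $x\in X$ and all measurable sets $E$.
\end{lemma}

The next bounds are standard consequences, see \cite{js01} for the change of
density technique. The proof is included for comparison with
Section~\ref{sec:growth}.

\begin{proposition}
  \label{prop:upper}
  Let $X$ be a subspace of $L_1$ of type $p$. Then
  \[
    c_q(X)\lesssim T_p(X)(p-q)^{-1/p}\,,\qquad 1\leq q<p\,.
  \]
  If $\dim X=N\geq2$, then $c_p(X)\lesssim T_p(X)(\log N)^{1/p}$.
\end{proposition}
\begin{proof}
  Since $\max_j|x_j|\leq\E|\sum_j\eps_jx_j|$ pointwise,
  Lemma~\ref{lemma:pisier} applies with $T=T_p(X)$. For the first claim put
  $h_1=1$. For the second, let $h_1=N^{-1}\sum_j|x_j|$, where
  $x_1,\dots,x_N$ is an Auerbach basis of $X$, so that
  $|x|\leq N\|x\|_1h_1$ for $x\in X$. Let $\nu$ be the probability measure
  with density $h=(h_0+h_1)/2$ and let $Jx=x/h$. Then $J$ is an isometry
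  into $L_1(\nu)$.

  If $\|x\|_1=1$ and $E=\{|Jx|>t\}$, then $t\nu(E)\leq B\nu(E)^{1-1/p}$ with
  $1\leq B\lesssim T_p(X)$. Hence $\nu(E)\leq(B/t)^p$, and integration gives
  \[
    1\leq\|Jx\|_{L_q(\nu)}\leq B\Big(\frac{p}{p-q}\Big)^{1/q}
    \lesssim B(p-q)^{-1/p}\,.
  \]
  In the second case also $|Jx|\leq2N$, whence
  $\|Jx\|_{L_p(\nu)}^p\leq B^p(1+p\log(2N))$.
\end{proof}

\begin{example}
  Without the assumption of type $p$ there is no problem to solve. The
  Orlicz sequence space generated by a function equivalent to
  $t^p\log(1/t)$ near zero embeds into $L_q$ for all $q<p$ by \cite{bd69}.
  A signed sum of $n$ unit vectors has norm of order $(n\log n)^{1/p}$, so
  that \eqref{eq:type} fails.
\end{example}

\section{Spaces generated by chains of seminorms}
\label{sec:chains}

\subsection{Construction and scaling}

\begin{definition}
  A \emph{chain} on a vector space $Y$ is a sequence of seminorms
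  $\rho_1\geq\rho_2\geq\cdots$ such that $\rho_1$ is a norm,
  $(Y,\rho_1)$ is separable, and $\rho_m(a)=\|V_ma\|_r$ for linear maps
  $V_m:Y\to L_r$.
\end{definition}

Given a chain, let
\begin{equation}
  \label{eq:psi}
  \psi(a)=\int_0^\infty
  \Big(1-\exp\big\{-s^\gamma\rho_{\lceil s\rceil}(a)^r\big\}\Big)
  \frac{ds}{s^2}\,,\qquad a\in Y\,.
\end{equation}
Replacing each seminorm by $\rho_1$ and rescaling $s$, we see that
\begin{equation}
  \label{eq:psi-upper}
  \psi(a)\leq\rho_1(a)^p\int_0^\infty(1-e^{-s^\gamma})\frac{ds}{s^2}
  \lesssim\rho_1(a)^p\,.
\end{equation}
For a finitely supported sequence $x=(x_i)_{i\geq1}$ in $Y$, put
$\Psi(x)=\sum_i\psi(x_i)$. The terms $x_i$ are called the \emph{rows} of
$x$, and $e_i\otimes a$ is the sequence whose only non-zero row is $x_i=a$.

\begin{lemma}
  \label{lemma:scaling}
  For $x\neq0$, the function $\lambda\mapsto\lambda^{-p}\Psi(\lambda x)$ is
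  positive, continuous and non-decreasing on $(0,\infty)$.
\end{lemma}
\begin{proof}
  Positivity holds since $\rho_1$ is a norm, and continuity follows by
  dominated convergence. A change of variables in \eqref{eq:psi} gives
  \[
    \lambda^{-p}\psi(\lambda a)=\int_0^\infty
    \Big(1-\exp\big\{-s^\gamma\rho_{\lceil s/\lambda^p\rceil}(a)^r\big\}\Big)
    \frac{ds}{s^2}\,,
  \]
  and $\rho_{\lceil s/\lambda^p\rceil}(a)$ is non-decreasing in $\lambda$.
\end{proof}

Thus, for $x\neq0$ there is a unique number $[x]>0$ with $\Psi(x/[x])=1$.
We let $[0]=0$. By Lemma~\ref{lemma:scaling},
\begin{equation}
  \label{eq:gauge}
  \Psi(x)\leq[x]^p\ \text{ if }[x]\leq1\,,\qquad
  \Psi(x)\geq[x]^p\ \text{ if }[x]\geq1\,.
\end{equation}

\subsection{Representation by Poisson series}

Let $\{(i_j,s_j),j\geq1\}$ be a Poisson process on $\N\times(0,\infty)$
whose intensity is the product of the counting measure and $s^{-2}ds$.
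Independently, let $W_j$, $j\geq1$, be independent symmetric $r$-stable
random measures on $[0,1]$, normalised so that
$\E\exp\{\imath\int f\,dW_j\}=\exp\{-\|f\|_r^r\}$, see \cite{st94}. Define
\[
  \xi(x)=\sum_j s_j^{1/p}\int V_{\lceil s_j\rceil}x_{i_j}\,dW_j\,.
\]
Since $\gamma>1$ and $x$ has finitely many non-zero rows, the sum
$\sum_js_j^\gamma\rho_{\lceil s_j\rceil}(x_{i_j})^r$ is finite almost
surely. Given the Poisson process, the series $\xi(x)$ therefore converges
almost surely to an $r$-stable variable. The map $\xi$ is linear, and the
formula for the Laplace functional of a Poisson process yields
\begin{equation}
  \label{eq:chf}
  \E e^{\imath\xi(x)}
  =\E\exp\Big\{-\sum_js_j^\gamma\rho_{\lceil s_j\rceil}(x_{i_j})^r\Big\}
  =e^{-\Psi(x)}\,.
\end{equation}

\begin{definition}
  The space $X$ \emph{generated by the chain} is the completion of the
  finitely supported sequences in the norm $\|x\|=\E|\xi(x)|$. Its subspace
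  spanned by the first $n$ rows is denoted by $X_n$.
\end{definition}

The following result shows, in particular, that this norm is well defined.

\begin{proposition}
  \label{prop:type}
  We have $\|x\|\asymp[x]$. The space $X$ is isometric to a subspace of
  $L_1$, it embeds into $L_q$ for all $q\in[1,p)$, and $T_p(X)\lesssim1$.
\end{proposition}
\begin{proof}
  For $q\in[1,p)$, we have
  $|t|^q=b_q\int_0^\infty(1-\cos\lambda t)\lambda^{-1-q}d\lambda$ with a
  constant $b_q>0$. By \eqref{eq:chf},
  \begin{equation}
    \label{eq:moment}
    \E|\xi(x)|^q=b_q\int_0^\infty\big(1-e^{-\Psi(\lambda x)}\big)
    \lambda^{-1-q}d\lambda\,.
  \end{equation}
  If $[x]=1$, then \eqref{eq:gauge} shows that the integral lies between
  $(1-e^{-1})/q$ and $1/(p-q)+1/q$. This proves everything except the bound
  for $T_p(X)$.

  Since $r\leq2$, each seminorm of the chain satisfies
  $\E\rho_m(\sum_j\eps_ja_j)^r\leq\sum_j\rho_m(a_j)^r$. The function
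  $1-e^{-t}$ is increasing, concave and subadditive on $[0,\infty)$. Hence
  Jensen's inequality gives
  \[
    \E\Psi\Big(\lambda\sum_j\eps_jx^{(j)}\Big)
    \leq\sum_j\Psi(\lambda x^{(j)})\,.
  \]
  If $\sum_j[x^{(j)}]^p=1$ and $\lambda\leq1$, the right-hand side is at
  most $\lambda^p$ by \eqref{eq:gauge}. Now \eqref{eq:moment} with $q=1$
  implies
  \[
    \E\Big\|\sum_j\eps_jx^{(j)}\Big\|
    \leq b_1\Big(\int_0^1\lambda^{p-2}d\lambda
    +\int_1^\infty\lambda^{-2}d\lambda\Big)\lesssim1\,.\qedhere
  \]
\end{proof}

\subsection{Rows and columns}

We say that $u\in Y$ has \emph{level} $m\in\N$ and \emph{size} $\delta>0$ if
$\rho_l(u)=\delta$ for $l\leq m$ and $\rho_l(u)=0$ for $l>m$.

\begin{lemma}
  \label{lemma:columns}
  For all $a\in Y$, we have $\|e_i\otimes a\|\lesssim\rho_1(a)$. Let $u$
  have level $m$ and size $\delta$, and let
  $x=\sum_{i\in\sigma}\pm e_i\otimes u$ for a set $\sigma$ of cardinality
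  $Mm$. Then
  \[
    \|x\|\asymp\delta m^{1/p}\ \text{ if }M=1\,,\qquad
    \|x\|\lesssim\delta m^{1/p}M^{1/r}\ \text{ if }M\geq1\,.
  \]
\end{lemma}
\begin{proof}
  The first claim follows from \eqref{eq:psi-upper}. The function
  \[
    g(t)=t\int_0^t(1-e^{-s^\gamma})\frac{ds}{s^2}
  \]
  increases from $0$ to $\infty$, and $g(t)\leq t^\gamma/(\gamma-1)$. By
  \eqref{eq:psi}, $\Psi(\lambda x)=Mg((\lambda\delta)^pm)$, so that
  $[x]^p=\delta^pm/g^{-1}(1/M)$. Finally,
  $g^{-1}(1/M)\geq((\gamma-1)/M)^{1/\gamma}$.
\end{proof}

\section{An obstruction to embeddings}
\label{sec:obstruction}

\subsection{Sampling norms}

Fix $q\in[1,p]$ and integers $K\geq1$ and $M\geq2$. Put
\[
  m_k=M^k\,,\quad k=0,\dots,K+1\,,\qquad n=m_{K+1}\,.
\]
For $v\in\R^n$, write $|v|_q=(n^{-1}\sum_i|v_i|^q)^{1/q}$, and similarly
$|v|_2$. If $\sigma$ is a uniformly chosen subset of $\{1,\dots,n\}$ of
cardinality $m$, then
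\[
  A_m(v)=\bigg(\frac1m\,\E\Big(\sum_{i\in\sigma}v_i^2\Big)^{q/2}\bigg)^{1/q}
\]
is a norm on $\R^n$ which is monotone in the absolute values of the
coordinates. Averages of this kind are studied in \cite{ks85}. Only the
following elementary bounds are needed.

\begin{lemma}
  \label{lemma:sampling}
  We have $A_m(v)\leq|v|_q$ and $A_m(v)\leq m^{1/2-1/q}|v|_2$. If
  $S\subset\{1,\dots,n\}$ has at most $dn/m$ elements, then
  $|v\ind_S|_q\leq\sqrt{d+1}\,A_m(v)$.
\end{lemma}
\begin{proof}
  The first two bounds follow from the subadditivity and the concavity of
  $t^{q/2}$, respectively. If $\sigma\cap S$ is not empty, H\"older's
  inequality and $q\geq1$ give
  \[
    \Big(\sum_{i\in\sigma}v_i^2\Big)^{q/2}
    \geq|\sigma\cap S|^{-1/2}\sum_{i\in\sigma\cap S}|v_i|^q\,.
  \]
  A given $i\in S$ belongs to $\sigma$ with probability $m/n$. On this
  event, the conditional mean of $|\sigma\cap S|$ is at most
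  $1+|S|m/n\leq d+1$. By Jensen's inequality,
  $A_m(v)^q\geq(d+1)^{-1/2}|v\ind_S|_q^q$.
\end{proof}

Let $Z$ be a finite set with the uniform distribution, and let $\E_z$ denote
the corresponding expectation. A \emph{$d$-term mean} is an operator of the
form
\[
  (PF)(z)=\frac1d\sum_{j=1}^d\theta_jF(\tau_jz)\,,
\]
where $\theta_j\in\{-1,1\}$ and the $\tau_j$ are permutations of $Z$. It
acts on functions with values in any normed space $B$ and is a contraction
of $L_q(Z;B)$.

\begin{lemma}
  \label{lemma:main}
  If $P_1,\dots,P_K$ are $d$-term means and $F:Z\to\R^n$, then
  \begin{multline}
    \label{eq:main}
    \Big(\sum_{k=1}^K\E_zA_{m_k}(P_kF)^q\Big)^{1/q}
    \leq\sqrt{d+1}\,\Big(\sum_{k=1}^K\E_zA_{m_{k+1}}(P_kF)^q\Big)^{1/q}\\
    +\big(2+K^{1/q}M^{1/2-1/q}\big)\big(\E_z|F|_q^q\big)^{1/q}\,.
  \end{multline}
\end{lemma}
\begin{proof}
  For each $z$, rank the coordinates of $F(z)$ in decreasing order of their
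  absolute values. For $k=1,\dots,K$, write $F=F^k_0+F^k_1+F^k_2$, where the
  three summands retain the coordinates whose ranks lie in
  \[
    [1,n/m_{k+1}]\,,\qquad(n/m_{k+1},n/m_{k-1}]\,,\qquad(n/m_{k-1},n]\,,
  \]
  respectively. A rank lies in the middle interval for at most two values of
  $k$, so that
  \begin{equation}
    \label{eq:middle}
    \sum_k|F^k_1(z)|_q^q\leq2|F(z)|_q^q\,.
  \end{equation}
  The coordinates of $F^k_2(z)$ are at most $m_{k-1}^{1/q}|F(z)|_q$ in
  absolute value. Hence $|F^k_2(z)|_2\leq m_{k-1}^{1/q-1/2}|F(z)|_q$, and
  Lemma~\ref{lemma:sampling} gives
  \begin{equation}
    \label{eq:flat}
    A_{m_k}(F^k_2(z))\leq M^{1/2-1/q}|F(z)|_q\,.
  \end{equation}

  Fix $k$ and $z$, and let $S$ be the support of $(P_kF^k_0)(z)$. It has at
  most $dn/m_{k+1}$ elements. At this $z$ we have, coordinatewise,
  \[
    |P_kF|\leq|P_kF|\ind_S+|P_kF^k_1|+|P_kF^k_2|\,.
  \]
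  Apply $A_{m_k}$ to both sides. By Lemma~\ref{lemma:sampling},
  \[
    A_{m_k}(P_kF)\leq\sqrt{d+1}\,A_{m_{k+1}}(P_kF)
    +|P_kF^k_1|_q+A_{m_k}(P_kF^k_2)\,.
  \]
  Now take the $L_q$-norm in $z$ and the $\ell_q$-norm in $k$. Since each
  $P_k$ is a contraction, \eqref{eq:middle} and \eqref{eq:flat} bound the
  last two terms as required.
\end{proof}

\subsection{Lower bound for the distortion}

\begin{proposition}
  \label{prop:lower}
  Assume that $M^{1/p-1/r}\geq K$. Consider a chain on $Y$, a function
  $a:Z\to Y$ and $d$-term means $P_1,\dots,P_K$. Suppose that, for all $z$
  and $k$, we have $\rho_1(a(z))\leq R$ and the vector $u_k(z)=(P_ka)(z)$
  has level $m_k$ and size $\delta$. Then, for $1\leq q\leq p$,
  \[
    c_q(X_n)\gtrsim\frac{\delta}{R\sqrt d}\;n^{1/p-1/q}K^{1/q}\,.
  \]
\end{proposition}
\begin{proof}
  Let $J:X_n\to L_q$ satisfy \eqref{eq:dist}. For $\omega\in[0,1]$, define
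  $F^\omega:Z\to\R^n$ by $F^\omega_i(z)=J(e_i\otimes a(z))(\omega)$. By
  linearity, the $i$th coordinate of $(P_kF^\omega)(z)$ equals
  $J(e_i\otimes u_k(z))(\omega)$ for almost all $\omega$. Khinchine's
  inequality shows that
  \[
    \alpha(k,m)=\Big(\int_0^1\E_zA_m(P_kF^\omega)^q\,d\omega\Big)^{1/q}
    \asymp\bigg(\frac1m\,\E\Big\|J\sum_{i\in\sigma}\eps_ie_i\otimes u_k(z)
    \Big\|_q^q\bigg)^{1/q},
  \]
  where the last expectation is over $z$, the signs and the set $\sigma$ of
  cardinality $m$. Since $q\leq p$, Lemma~\ref{lemma:columns} gives
  \begin{align*}
    \alpha(k,m_k)&\gtrsim\delta m_k^{1/p-1/q}\geq\delta n^{1/p-1/q}\,,\\
    \alpha(k,m_{k+1})&\lesssim D\delta\,m_{k+1}^{-1/p}m_k^{1/p}M^{1/r}
    =D\delta M^{1/r-1/p}\leq D\delta/K\,.
  \end{align*}
  The same lemma gives $(\int_0^1\E_z|F^\omega|_q^q\,d\omega)^{1/q}\lesssim DR$.
  Furthermore,
  \[
    K^{1/q}M^{1/2-1/q}\leq KM^{1/r-1/p}\leq1\,.
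  \]
  Apply \eqref{eq:main} to $F^\omega$ and take the $L_q$-norm in $\omega$.
  We obtain
  \[
    \delta n^{1/p-1/q}K^{1/q}\lesssim\sqrt d\,D\delta K^{1/q-1}+DR\,.
  \]
  The right-hand side is at most $2\sqrt d\,DR$, because
  $\delta=\rho_1(u_k(z))\leq R$.
\end{proof}

\section{Infinite-dimensional counterexamples}
\label{sec:infinite}

\subsection{A quotient of $L_p$}

Let $U=U_{p,r}$ be the completion of the finitely supported real arrays
$x=(x_{ik})_{i,k\geq1}$ in the norm
\begin{equation}
  \label{eq:U}
  \|x\|_U^p=\inf_{x=y+w}\bigg\{\sum_i\Big(\sum_k|y_{ik}|^r\Big)^{p/r}
  +\Big(\sum_{i,k}k^{\gamma-1}|w_{ik}|^r\Big)^{p/r}\bigg\}\,.
\end{equation}
This is the sum of the lattice $\ell_p(\ell_r)$ and a weighted
$\ell_r$-space. For $r=2$ the norm is equivalent to \eqref{eq:simple}. In
that case the columns are duals of spaces of the kind introduced by
Rosenthal \cite{ros70}, and $U^*$ is given by two partitions and weights in
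the sense of Alspach and Tong \cite{at03}.

Denote by $U(L_r)$ the completion of the finitely supported arrays with
entries $x_{ik}\in L_r$ in the norm $\|(\|x_{ik}\|_r)_{i,k}\|_U$. On the
space $Y$ of finitely supported sequences $a=(a_k)_{k\geq1}$, with entries
either in $\R$ or in $L_r$, consider the chain
\begin{equation}
  \label{eq:tails}
  \rho_m(a)=\Big(\sum_{k\geq m}\|a_k\|^r\Big)^{1/r}.
\end{equation}

\begin{lemma}
  \label{lemma:identify}
  The space generated by the chain \eqref{eq:tails} is isomorphic to $U$ in
  the scalar case and to $U(L_r)$ in the vector case.
\end{lemma}
\begin{proof}
  Since $\psi(a)$ depends only on the numbers $\|a_k\|$, it suffices to
  treat the scalar case. We claim that
  \begin{equation}
    \label{eq:infconv}
    \psi(a)\asymp\inf_{a=y+w}\Big\{\rho_1(y)^p
    +\sum_kk^{\gamma-1}|w_k|^r\Big\}\,.
  \end{equation}
  The inequality $\rho_m(y+w)^r\leq2\rho_m(y)^r+2\rho_m(w)^r$ implies that
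  $\psi(y+w)\leq2\psi(y)+2\psi(w)$. Here $\psi(y)\lesssim\rho_1(y)^p$ by
  \eqref{eq:psi-upper}, and
  \[
    \psi(w)\leq\int_0^\infty s^{\gamma-2}\sum_{k\geq s}|w_k|^r\,ds
    =\frac{1}{\gamma-1}\sum_kk^{\gamma-1}|w_k|^r\,.
  \]
  This is the upper bound in \eqref{eq:infconv}.

  For the lower bound, let $t\in(0,\infty]$ be the infimum of all $s$ such
  that $s^\gamma\rho_{\lceil s\rceil}(a)^r\geq1$. Put
  $y_k=a_k\ind_{k\geq t}$ and $w=a-y$. The function
  $s\mapsto\rho_{\lceil s\rceil}(a)$ is non-increasing and left-continuous.
  Hence, if $t<\infty$, then $t^\gamma\rho_{\lceil t\rceil}(a)^r=1$, that
  is, $\rho_1(y)^p=1/t$. Since $1-e^{-v}\geq v/2$ on $[0,1]$,
  \[
    \psi(a)\geq\frac12\int_0^ts^{\gamma-2}\sum_{k\geq s}|a_k|^r\,ds
    =\frac{1}{2(\gamma-1)}\Big(t^{\gamma-1}\rho_1(y)^r
    +\sum_kk^{\gamma-1}|w_k|^r\Big)\,,
  \]
  and $t^{\gamma-1}\rho_1(y)^r=\rho_1(y)^p$. If $t=\infty$, then $y=0$ and
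  the same bound holds without the first term. This proves
  \eqref{eq:infconv}.

  Sum \eqref{eq:infconv} over the rows. If $[x]=1$, it follows that
  $\|x\|_U\lesssim1$. If $\|x\|_U=1$, it follows that $\Psi(x)\lesssim1$,
  and so $[x]\lesssim1$ by \eqref{eq:gauge}. Thus $[x]\asymp\|x\|_U$, and
  Proposition~\ref{prop:type} completes the proof.
\end{proof}

\begin{theorem}
  \label{thr:quotient}
  Let $1<p<r\leq2$. The space $U_{p,r}$ is a $p$-convex lattice of type $p$
  which embeds into $L_q$ for all $q\in[1,p)$, but does not embed into
  $L_p$. The space $U_{p,2}$ is isomorphic to a quotient of $L_p$.
\end{theorem}
\begin{proof}
  The type and the embeddings are given by Lemma~\ref{lemma:identify} and
  Proposition~\ref{prop:type}. If $x^{(j)}=y^{(j)}+w^{(j)}$, then,
  entrywise,
  \[
    \Big(\sum_j|x^{(j)}|^p\Big)^{1/p}
    \leq\Big(\sum_j|y^{(j)}|^p\Big)^{1/p}+\Big(\sum_j|w^{(j)}|^p\Big)^{1/p}.
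  \]
  Both lattices in \eqref{eq:U} are $p$-convex, and therefore so is $U$. By
  definition, $U_{p,2}$ is a quotient of $\ell_p(\ell_2)\oplus\ell_2$, which
  is isomorphic to a complemented subspace of $L_p$.

  Take any $K$ and an integer $M\geq2$ with $M^{1/p-1/r}\geq K$. Let
  $Z=\{-1,1\}^K$, and let $a(z)$ be the scalar sequence with the entry $z_k$
  in position $m_k$, $k=1,\dots,K$, and zeros elsewhere. Define
  \[
    (P_kF)(z)=\tfrac12\big(F(z)-F(z^{(k)})\big)\,,
  \]
  where $z^{(k)}$ is obtained from $z$ by changing the sign of $z_k$. The
  only non-zero entry of $(P_ka)(z)$ is $z_k$ in position $m_k$. So this
  vector has level $m_k$ and size $1$, while $\rho_1(a(z))=K^{1/r}$.
  Proposition~\ref{prop:lower} with $q=p$ and $d=2$ yields
  $c_p(U)\gtrsim K^{1/p-1/r}$. Since $K$ is arbitrary, $c_p(U)=\infty$.
\end{proof}

\subsection{Symmetric bases}

An unconditional basis can be reproduced by blocks of a symmetric one, see
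Lindenstrauss \cite{lin72} and Davis \cite{dav75}, and see \cite{ms79} for
symmetric basic sequences in $L_1$. The following variant of their
construction preserves the properties that we need. The result contrasts
with the case of Orlicz spaces mentioned in the introduction.

\begin{theorem}
  \label{thr:symmetric}
  For every $p\in(1,2)$ there is a $p$-convex Banach space of type $p$ with
  a $1$-symmetric basis which embeds into $L_q$ for all $q\in[1,p)$, but
  does not embed into $L_p$.
\end{theorem}
\begin{proof}
  Fix $r\in(p,2)$ and exponents $2>s_1>s_2>\dots>r$. Enumerate the
  normalised unit vectors of $U=U_{p,r}$ as $f_1,f_2,\dots$. We choose
  weights $\kappa_j\in(0,2^{-j}]$ and disjoint finite sets $B_j\subset\N$
  such that the sequences
  $v_j=\kappa_j^{-1}|B_j|^{-1/s_j}\ind_{B_j}$ satisfy
  \begin{equation}
    \label{eq:blocks}
    \kappa_j\|v_j\|_{s_j}=1\,,\qquad
    \kappa_l\|v_j\|_{s_l}\leq2^{-j-l}\quad\text{for }l\neq j\,.
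  \end{equation}
  This is done by induction on $j$. First take $\kappa_j$ so small that
  $\kappa_j\|v_l\|_{s_j}\leq2^{-j-l}$ for all $l<j$. Then take $B_j$ so
  large that $\kappa_l\kappa_j^{-1}|B_j|^{1/s_l-1/s_j}\leq2^{-j-l}$ for all
  $l<j$, which is possible because $s_l>s_j$.

  Let $S$ be the completion of the finitely supported real sequences in the
  norm
  \[
    \|\alpha\|_S=\Big\|\sum_j\kappa_j\|\alpha\|_{s_j}f_j\Big\|_U\,.
  \]
  The unit vectors form a $1$-symmetric basis of $S$. Since $U$ and all
  $\ell_{s_j}$ are $p$-convex, so is $S$. There are linear isometries
  $I_j:\ell_{s_j}\to L_r$, see \cite{bdk}, and
  $\alpha\mapsto\sum_j\kappa_jf_j\otimes I_j\alpha$ is an isometry of $S$
  into $U(L_r)$. By Lemma~\ref{lemma:identify} and
  Proposition~\ref{prop:type}, $S$ has type $p$ and embeds into $L_q$ for
  all $q\in[1,p)$.

  If $\alpha=\sum_j\beta_jv_j$ is a finite sum, then \eqref{eq:blocks} and
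  the disjointness of the blocks give
  \[
    |\beta_l|\leq\kappa_l\|\alpha\|_{s_l}
    \leq|\beta_l|+2^{-l}\max_j|\beta_j|\,.
  \]
  Since $\max_j|\beta_j|\leq\|\sum_j\beta_jf_j\|_U$, we obtain
  \[
    \Big\|\sum_j\beta_jf_j\Big\|_U\leq\|\alpha\|_S
    \leq2\Big\|\sum_j\beta_jf_j\Big\|_U\,.
  \]
  Thus $S$ contains a copy of $U$, and Theorem~\ref{thr:quotient} shows that
  it does not embed into $L_p$.
\end{proof}

\begin{corollary}
  Let $X$ be one of the spaces from Theorems~\ref{thr:quotient}
  and~\ref{thr:symmetric}. Then $\ell_p(X)$ does not embed into $L_0$, and
  $X$ has no bi-Lipschitz embedding into $L_p$.
\end{corollary}
\begin{proof}
  The first claim follows from Kalton's criterion \cite{kal85} stated in the
  introduction. The second holds because a separable Banach space with a
  bi-Lipschitz embedding into a reflexive space also has a linear embedding
  into it, see \cite[Ch.~7]{bl00}.
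\end{proof}

\section{Growth of the distortion}
\label{sec:growth}

In the proof of Theorem~\ref{thr:quotient}, the row $a(z)$ is $K^{1/r}$ times
larger than each of its means. To avoid this loss, we construct a row of
norm one with $K$ means that have different levels and a size independent
of $K$. The starting point is the following fact about $\ell_r^d$. Write
$\bar v=d^{-1}\sum_jv_j$ for $v\in\R^d$.

\begin{lemma}
  \label{lemma:contact}
  For every $r\in(1,2)$ there are an integer $d$, a Hilbertian seminorm
  $\|\cdot\|_*$ on $\R^d$ and a vector $b\in\R^d$ with the following
  properties. The seminorm is invariant under permutations of the
  coordinates, it vanishes on constant vectors, and
  \[
    \|v\|_*\leq\|v\|_r\quad\text{for all }v\,,\qquad
    \|b\|_*=\|b\|_r=1\,,\qquad\bar b\neq0\,.
  \]
\end{lemma}
\begin{proof}
  Choose $d$ such that $1-1/d>2^{1-2/r}$. Let $b$ maximise the quadratic
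  form $Q(v)=\sum_j(v_j-\bar v)^2$ on the unit sphere of $\ell_r^d$, and put
  $\|v\|_*=(Q(v)/Q(b))^{1/2}$. Only the property $\bar b\neq0$ needs a
  proof. By the Lagrange multiplier rule,
  \[
    b_j-\bar b=Q(b)\,|b_j|^{r-1}\operatorname{sign}b_j\,,\qquad
    j=1,\dots,d\,.
  \]
  If $\bar b=0$, then $b$ has $l\geq2$ non-zero coordinates, and these have
  the same absolute value. Hence $Q(b)=l^{1-2/r}\leq2^{1-2/r}$. This is
  smaller than the value $1-1/d$ of $Q$ at a coordinate vector, a
  contradiction.
\end{proof}

\begin{theorem}
  \label{thr:growth}
  For every $p\in(1,2)$ there are constants $T,c>0$ with the following
  properties.
  \begin{enumerate}
  \item[(i)] For all sufficiently large $N$, there is a subspace
    $X\subset L_1$ with $\dim X\leq N$ and $T_p(X)\leq T$ such that
    \[
      c_p(X)\geq c\Big(\frac{\log N}{\log\log N}\Big)^{1/p}.
    \]
  \item[(ii)] For all $q<p$ sufficiently close to $p$, there is a
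    finite-dimensional subspace $X\subset L_1$ with $T_p(X)\leq T$ such that
    \[
      c_q(X)\geq c\Big((p-q)\log\frac{1}{p-q}\Big)^{-1/p}.
    \]
  \end{enumerate}
\end{theorem}
\begin{proof}
  Put $r=(p+2)/2$, so that all implicit constants depend only on $p$. Take
  $d$, $\|\cdot\|_*$ and $b$ from Lemma~\ref{lemma:contact}. Using Gaussian
  variables, choose a linear map $G:\R^d\to L_r$ with $\|Gv\|_r=\|v\|_*$.
  Let $I$ be the identity map from $\R^d$ to $\ell_r^d$.

  Fix $K\geq2$ and let $Y=(\R^d)^{\otimes K}$. For $k=1,\dots,K$, define
  \[
    \Lambda_k(y)=\big\|\big(G^{\otimes(k-1)}\otimes I^{\otimes(K-k+1)}\big)y
    \big\|_r\,,\qquad y\in Y\,,
  \]
  where the norm is taken in $L_r$ of the product space
  $[0,1]^{k-1}\times\{1,\dots,d\}^{K-k+1}$. Then $\Lambda_1$ is a norm.
  Fixing all variables except the $k$th one, applying
  $\|Gv\|_r\leq\|v\|_r$ and integrating, we see that
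  $\Lambda_{k+1}\leq\Lambda_k$. On elementary tensors,
  \begin{equation}
    \label{eq:product}
    \Lambda_k(v^1\otimes\dots\otimes v^K)
    =\prod_{j<k}\|v^j\|_*\prod_{j\geq k}\|v^j\|_r\,.
  \end{equation}

  Let $M$ be the least integer with $M^{1/p-1/r}\geq K$, and let $m_k$ and
  $n$ be as in Section~\ref{sec:obstruction}. Define a chain on $Y$ by
  \[
    \rho_m=
    \begin{cases}
      \Lambda_1\,,& m\leq m_1\,,\\
      \Lambda_k\,,& m_{k-1}<m\leq m_k\,,\quad k=2,\dots,K\,,\\
      0\,,& m>m_K\,.
    \end{cases}
  \]
  By Proposition~\ref{prop:type}, $X_n$ is isometric to a subspace of $L_1$
  and $T_p(X_n)\lesssim1$. Its dimension is $d^KM^{K+1}$, so that
  \begin{equation}
    \label{eq:dim}
    \log n\leq\log\dim X_n\lesssim K\log K\,.
  \end{equation}

  Let $Z=(\mathbb Z/d\mathbb Z)^K$, and denote by $b^{(j)}$ the cyclic shift
  of $b$ by $j$ places. Put
  \[
    a(z)=b^{(z_1)}\otimes\dots\otimes b^{(z_K)}\,,\qquad z\in Z\,.
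  \]
  Then $\rho_1(a(z))=1$. Averaging over the coordinate $z_k$ is a $d$-term
  mean $P_k$. It replaces the $k$th factor of $a(z)$ by the constant vector
  $(\bar b,\dots,\bar b)$. All other factors have norm one both in
  $\|\cdot\|_r$ and in $\|\cdot\|_*$. By \eqref{eq:product},
  \[
    \Lambda_l\big((P_ka)(z)\big)=
    \begin{cases}
      |\bar b|\,d^{1/r}\,,& l\leq k\,,\\
      0\,,& l>k\,.
    \end{cases}
  \]
  Thus $(P_ka)(z)$ has level $m_k$ and size $\delta=|\bar b|d^{1/r}>0$, and
  both $\delta$ and $d$ depend only on $p$. Proposition~\ref{prop:lower}
  with $R=1$ gives
  \begin{equation}
    \label{eq:final}
    c_q(X_n)\gtrsim n^{1/p-1/q}K^{1/p}\,,\qquad 1\leq q\leq p\,.
  \end{equation}

  For (i), let $K$ be the integer part of $c_0\log N/\log\log N$. If
  $c_0=c_0(p)>0$ is small enough, then $\dim X_n\leq N$ by \eqref{eq:dim},
  and \eqref{eq:final} with $q=p$ is the claim. For (ii), put $\eta=p-q$ and
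  let $K$ be the integer part of $(\eta\log(1/\eta))^{-1}$. Then
  $\log n\lesssim1/\eta$ by \eqref{eq:dim}. Hence
  $n^{1/q-1/p}\leq n^\eta\lesssim1$, and \eqref{eq:final} applies again.
\end{proof}

Combining this with Proposition~\ref{prop:upper} identifies both exponents.

\begin{corollary}
  Fix $p\in(1,2)$ and a sufficiently large $T$, and consider the subspaces
  $X\subset L_1$ with $T_p(X)\leq T$. The supremum of $c_p(X)$ over those of
  dimension at most $N$ equals $(\log N)^{1/p-o(1)}$ as $N\to\infty$. The
  supremum of $c_q(X)$ over all of them equals $(p-q)^{-1/p+o(1)}$ as
  $q\uparrow p$.
\end{corollary}

The iterated logarithm in Theorem~\ref{thr:growth}(i) arises because
Proposition~\ref{prop:lower} requires the ratio of consecutive levels to be
a power of $K$. We do not know whether it can be removed.

\end{document}
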